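\documentclass{amsproc}
\usepackage{amssymb,mathtools}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\rr}{{\mathfrak r}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thecopy}{\copyname}
\newenvironment{restate}[1]{\def\copyname{#1}\begin{thecopy}}{\end{thecopy}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{myremark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sums of integral squares in totally real fields of large degree}
\author{Claude}
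\date{Autonomous unpublished manuscript}

\begin{abstract}
  Extending a descent of Siegel, we prove that among totally real fields whose
  class number and narrow class number agree, only finitely many satisfy the
  local-global principle for sums of integral squares. In fact only finitely
  many have the weaker property that twice every totally positive integer is a
  sum of integral squares. The same holds among all totally real fields of odd
  degree. The main new tool is an estimate for the norms of differences of
  nearly minimal vectors of a trace form.
\end{abstract}

\maketitle

\section{Introduction}
Our subject is the set of sums of squares in the ring of integers $\O_K$ of a
totally real number field $K$. We write $\O_K^+$ for the set of totally positive
elements of $\O_K$, and ``square'' means the square of an element of $\O_K$
unless another ring is named. We start with the two properties to be studied.

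\begin{defn}
  The field $K$ satisfies the {\em local-global principle} if every element of
  $\O_K^+$ that is a sum of squares in the completion of $\O_K$ at every prime
  is a sum of squares in $\O_K$. It has {\em property} (S) if every element of
  $2\O_K^+$ is a sum of squares in $\O_K$. The number of squares is not
  restricted in either case.
\end{defn}

\begin{myremark}\label{rem:lg-implies-s}
  The local-global principle implies (S), because
  $2\alpha=(\alpha+1)^2-\alpha^2-1$ and $-1$ is a sum of squares in every
  $\Z_p$.
\end{myremark}

\begin{notation}
  Let $d$ be the degree of $K$, let $\Delta_K$ be its discriminant, and let
  $\sigma_1,\dots,\sigma_d$ be its real embeddings. For nonzero $x\in\O_K$, let
  $N(x)$ be the absolute value of the norm of $x$, and let $N'(x)$ be the
  largest odd divisor of $N(x)$. The groups of units and of totally positive
  units are $U$ and $U^+$. The class number and narrow class number are $h_K$
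  and $h_K^+$. ``Large $d$'' means that $d$ exceeds an effective absolute
  constant.
\end{notation}

Recall that $h_K^+/h_K=[U^+:U^2]$, and that this index is $1$ if and only if $K$
has units of every signature.

\subsection{Previous results}
Siegel \cite[Theorem 1]{siegel} proved that $\Q$ and $\Q(\sqrt5)$ are the only
totally real fields in which all of $\O_K^+$ consists of sums of squares. When
$2$ ramifies there is a local obstruction, and the natural question is whether
it is the only one. Scharlau \cite{scharlau-thesis,scharlau} answered this in
degree at most $4$, and Gerkmann in degree $5$ (see \cite[Section 4]{ky}). Kala
and Yatsyna then did the same for (S) by a large computation. Together these
results give the following.

\begin{thm}\label{thm:known}\cite[Theorem 1.1, Section 4]{ky}
  Let $d\le5$.
  \begin{enumerate}
  \item The local-global principle holds if and only if $K$ is one of $\Q$,
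    $\Q(\sqrt2)$, $\Q(\sqrt3)$, $\Q(\sqrt5)$, $\Q(\sqrt2,\sqrt5)$,
    $\Q(\zeta_{20})^+$.
  \item Property {\rm(S)} holds if and only if $K$ is one of these six fields,
    or $\Q(\zeta_7)^+$, or the cubic field defined by $x^3-4x-2$.
  \end{enumerate}
\end{thm}

Kala and Yatsyna tentatively conjecture in \cite[Section 1]{ky} that these lists
are complete in all degrees. They show that each degree contains only finitely
many fields with (S) \cite[Theorem 2]{ky-weak}, and they exclude
$\Q(\zeta_n)^+$ when $n>8$ is a prime or a power of $2$
\cite[Theorem 1.3]{ky}.

Property (S) also arises from Kitaoka's conjecture on universal ternary forms
\cite{kkk}. In their proof of that conjecture, Kala, Kominers, Oller, and
Yatsyna \cite{kkoy} classify the fields satisfying certain stronger conditions,
under which twice each indecomposable element of $\O_K^+$ is a sum of at most
two squares. For (S) itself we know of no earlier bound on the degree, even for
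fields of odd degree or odd discriminant.

\subsection{Summary of results}
Our principal theorem is uniform in the degree.

\begin{restate}{Theorem \ref{thm:main}}
  Only finitely many totally real number fields with $h_K^+=h_K$ have property
  {\rm(S)}. In particular, only finitely many of them satisfy the local-global
  principle.
\end{restate}

Property (S) comes close to implying the hypothesis on class numbers, and so we
obtain statements that do not mention it.

\begin{restate}{Corollary \ref{cor:main}}
  With finitely many exceptions, a totally real field with property {\rm(S)} has
  $h_K^+=2h_K$ and contains a nonsquare unit $\varepsilon$ such that
  $2\varepsilon$ is a square. Hence only finitely many fields with property
  {\rm(S)} have odd degree, or have a prime of odd ramification index above $2$,
  or contain $\sqrt2$.
\end{restate}

\begin{myremark}
  This proves the finiteness predicted by the conjecture of Kala and Yatsyna for
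  all fields except those in which $2$ is a nonsquare unit times a square. It is
  not a proof of the whole conjecture. For the excluded fields, of which
  $\Q(\sqrt3)$ is an example, we show only that the root discriminant is
  polynomially bounded in the degree (Proposition~\ref{prop:disc}). For the
  others our bound on the degree is effective, but far too large to show that
  the lists in Theorem~\ref{thm:known} are complete.
\end{myremark}

\subsection{Method for bounding the degree}
We regard $\O_K$ as a lattice with respect to a varying trace form.

\begin{defn}
  For $y\in\R_{>0}^d$ let $q_y(x)=\sum_j y_j\sigma_j(x)^2$, and let $m(y)$ be
  the minimum of $q_y$ on $\O_K\setminus\{0\}$. We call $y$ {\em normalized} if
  $\prod_j y_j=1$. A nonzero $x\in\O_K$ is {\em short} if $q_y(x)<2m(y)$ for
  some $y$.
\end{defn}

In Sections~\ref{sec:disc} and~\ref{sec:simple} we show that a field of large
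degree with (S) and $h_K^+=h_K$ has three properties:
\begin{enumerate}
\item[(a)] $\Delta_K^{1/d}\le d^9$;
\item[(b)] $N'(x)=1$ for every short $x$;
\item[(c)] for every nonzero $x\in\O_K$, either $N'(x)=1$ or
  $N'(x)\ge2^{d/4}$.
\end{enumerate}
Sums of squares play no further part. In Section~\ref{sec:cones} we use (a) and
a volume computation to find a form $q_y$ with very many nearly minimal vectors.
The proportion of pairs of these with short difference may be tiny, but it is
much larger than the reciprocal of the number of vectors. In
Sections~\ref{sec:norms} and~\ref{sec:results} we show that this is incompatible
with (b) and (c).

Besides standard algebraic number theory and elementary inequalities, we use
only the Brunn-Minkowski inequality \cite{gardner}: nonempty compact sets
$C,B\subset\R^n$ satisfy $\vol(C+B)^{1/n}\ge\vol(C)^{1/n}+\vol(B)^{1/n}$. We
also record that, since the geometric mean is superadditive,
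\begin{equation}\label{eqn:superadditive}
  N(\beta)\ge n^d\quad\text{if $\beta$ is a sum of $n$ nonzero squares.}
\end{equation}

\section{Discriminants}\label{sec:disc}
Kala and Yatsyna \cite[Section 3]{ky} make an integer totally positive by adding
a rational integer, and then use (S) to find integers whose conjugates are
smaller. We apply their argument to integers with a single large conjugate, and
we stop the process at a size of our choosing.

\begin{prop}\label{prop:disc}
  If $K$ has property {\rm(S)}, then $\Delta_K^{1/d}\le100(5d)^8$.
\end{prop}

\begin{proof}
  We may assume that $d\ge2$. Fix $i$, and consider the $z\in\O_K$ with
  $\sigma_i(z)\ge5d$ and $|\sigma_j(z)|<5$ for all $j\ne i$. Such elements exist
  by Dirichlet's unit theorem. Since $\O_K$ is discrete in $\R^d$, we may choose
  one with $\sigma_i(z)$ least. Then $z+5$ is totally positive, so
  \[ 2(z+5)=x_1^2+\dots+x_n^2 \]
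  with nonzero $x_k\in\O_K$. For $j\ne i$ we have $\sigma_j(x_k)^2<20$, while
  $\sigma_i(x_k)^2\le2\sigma_i(z)+10<\sigma_i(z)^2$. By the choice of $z$, it
  follows that $|\sigma_i(x_k)|<5d$ for every $k$.

  Put $a=(\sigma_i(z)+5)/10$, so that $a>1$ and $20a<n(5d)^2$. By
  (\ref{eqn:superadditive}) we have $n\le20a^{1/d}\le20a^{1/2}$. Hence
  $a<(5d)^4$. The vector $(\sigma_j(z))_j$ has squared length at most
  $\sigma_i(z)^2+25d\le(\sigma_i(z)+5)^2$, so its length is less than
  $10(5d)^4$.

  The $d$ vectors obtained as $i$ varies form a strictly diagonally dominant
  matrix, so they are linearly independent. They lie in a lattice of covolume
  $\Delta_K^{1/2}$, and Hadamard's inequality gives
  $\Delta_K^{1/2}\le(10(5d)^4)^d$.
\end{proof}

\section{Simple elements}\label{sec:simple}
This section establishes (b) and (c). The descent in
Proposition~\ref{prop:descent} is modelled on Siegel's \cite{siegel}; versions
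for indecomposables that allow a factor of $2$ appear in \cite{kkk,kkoy}. We
apply it to a different class of elements.

\begin{defn}
  A nonzero $v\in\O_K$ is {\em simple} if $v^2$ is not a sum of two or more
  nonzero squares.
\end{defn}

\begin{myremark}\label{rem:simple}
  A unit multiple of a simple element is simple. Every short element is simple,
  because $v^2=\sum_k x_k^2$ implies $q_y(v)=\sum_k q_y(x_k)$. By
  (\ref{eqn:superadditive}), every nonzero $v$ with $N(v)<2^{d/2}$ is simple.
\end{myremark}

\begin{ex}
  A root of $x^3-4x-2$ has norm $2<2^{3/2}$. Thus a field with property (S) can
  contain simple elements that are not units.
\end{ex}

\begin{lem}\label{lem:root}
  Suppose that $K$ has property {\rm(S)} and that $\alpha\in\O_K^+$ is simple.
  Then $\alpha$ or $2\alpha$ is the square of a simple element.
\end{lem}

\begin{proof}
  If $\alpha=x^2$, then $x$ is simple, since $x^2=\sum_k z_k^2$ gives
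  $\alpha^2=\sum_k(xz_k)^2$. Suppose now that $\alpha$ is not a square, and let
  $2\alpha=x_1^2+\dots+x_n^2$ be any expression with all $x_k\ne0$. Then
  \[ \alpha^2=(\alpha-x_1^2)^2+\sum_{k=2}^n(x_1x_k)^2, \]
  and none of the $n$ squares on the right is $0$. Hence $n=1$. An expression
  exists by (S), and every expression has one term, so $2\alpha$ is the square
  of a simple element.
\end{proof}

\begin{notation}
  For a prime $\p$ above $2$, let $e_\p=\ord_\p(2)$. Let
  $\rr=\prod_{\p|2}\p^{\lceil e_\p/2\rceil}$; this is the set of $x\in\O_K$ with
  $x^2\in2\O_K$.
\end{notation}

\begin{prop}\label{prop:descent}
  Suppose that $K$ has property {\rm(S)} and $h_K^+=h_K$, and let $v$ be simple.
  Then $N'(v)=1$, and $\ord_\p(v)/e_\p$ is the same for all $\p$ above $2$.
\end{prop}

\begin{proof}
  Some unit multiple of $v$ is totally positive. By Lemma~\ref{lem:root} there
  is a simple $x_1$ with $(2^{k_1}v)=(x_1)^2$, where $k_1\in\{0,1\}$. Repeating
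  the argument, for each $n$ we find an integer $k_n\ge0$ and a simple $x_n$
  with $(2^{k_n}v)=(x_n)^{2^n}$. If $\p\nmid2$, then $\ord_\p(v)$ is therefore
  divisible by every power of $2$, and so it is $0$. If $\p,\q$ lie above $2$,
  the same reasoning applies to $e_\q\ord_\p(v)-e_\p\ord_\q(v)$.
\end{proof}

\begin{lem}\label{lem:cosets}
  In any totally real field, every nonzero class of $\O_K/\rr$ contains a simple
  element.
\end{lem}

\begin{proof}
  By avoiding countably many hyperplanes, choose $y$ so that
  $\beta\mapsto\sum_j y_j\sigma_j(\beta)$ is injective on $K$. Let $v$ minimize
  $q_y$ on the class, and suppose that $v^2=x_1^2+\dots+x_n^2$ with $n\ge2$ and
  all $x_k\ne0$. For $s\in\{\pm1\}^n$ put $v_s=\sum_k s_kx_k$. Then
  $(v-v_s)^2\equiv v^2+\sum_k x_k^2\equiv0\bmod2$, so $v_s\equiv v\bmod\rr$. The
  average of the $q_y(v_s)$ is $q_y(v)$, so by minimality they all equal
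  $q_y(v)$. By the choice of $y$ we have $v_s^2=v^2$ for all $s$. Multiplying by
  $s_1s_2$ and averaging gives $2x_1x_2=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:gap}
  Suppose that $K$ has property {\rm(S)} and $h_K^+=h_K$. If $x\in\O_K$ is
  nonzero and $N'(x)>1$, then $N'(x)\ge2^{d/4}$.
\end{prop}

\begin{proof}
  If there were two primes $\p,\q$ above $2$, then Lemma~\ref{lem:cosets} would
  give a simple element of $\p\setminus\q$, contrary to
  Proposition~\ref{prop:descent}. So there is just one, say $\p$.

  We claim that $\p^2$ is principal. This is clear if $e_\p\le2$. If $e_\p\ge3$,
  then $\p^2$ divides $\rr$, so Lemma~\ref{lem:cosets} gives a simple element of
  $\p\setminus\p^2$. By Proposition~\ref{prop:descent} this element generates
  $\p$.

  Write $\p^2=(\pi)$ and let $v=x^2/\pi^{\ord_\p(x)}$. Then $v\in\O_K$, and
  $N(v)=N'(x)^2$ is odd and greater than $1$. By Proposition~\ref{prop:descent}
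  the element $v$ is not simple, so $N(v)\ge2^{d/2}$ by Remark~\ref{rem:simple}.
\end{proof}

\section{Cones and nearly minimal vectors}\label{sec:cones}
The positive orthant is covered by cones, on each of which a fixed element of
$\O_K$ minimizes $q_y$, and the units permute these cones
\cite{koecher,shintani}. We will thicken each cone slightly and compare volumes
to find a point that is covered many times.

\begin{lem}\label{lem:volume}
  Let $d\ge2$, and suppose that $m(y)\le M$ for all normalized $y$. For every
  $\eta>0$ there is a normalized $y$ such that at least
  \[ \left(1+\frac{\eta}{2e\log M}\right)^{d-1} \]
  nonzero elements $x\in\O_K$ satisfy $q_y(x)\le e^\eta m(y)$.
\end{lem}

\begin{proof}
  Put $n=d-1$ and $H=\{t\in\R^d:\sum_j t_j=0\}$, with the measure
  $dt_1\cdots dt_n$. We write $e^t$ for the normalized vector $(e^{t_j})_j$. For
  nonzero $x\in\O_K$ let
  \[ C_x=\{t\in H:q_{e^t}(x)=m(e^t)\}. \]
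  These closed sets cover $H$. For $t\in C_x$ the numbers
  $\log M-t_j-2\log|\sigma_j(x)|$ are nonnegative, and their sum is at most
  $d\log M$. Thus $C_x$ is compact, and
  \[ \vol(C_x)\le\frac{(d\log M)^n}{n!}\le(e\log M)^n, \]
  since $d^n/n!=\prod_{k=1}^n(1+1/k)^k$.

  Let $B=\{b\in H:0\le b_j-b_d\le\eta\text{ for all }j\}$. Its volume is
  $\eta^n/d\ge(\eta/2)^n$. The Brunn-Minkowski inequality therefore gives
  \begin{equation}\label{eqn:bm}
    \vol(C_x+B)\ge\left(1+\frac{\eta}{2e\log M}\right)^n\vol(C_x).
  \end{equation}

  The map $\lambda(u)=(2\log|\sigma_j(u)|)_j$ identifies $U/\{\pm1\}$ with a
  lattice $L\subset H$, and $C_{ux}=C_x-\lambda(u)$. With sums taken over
  representatives $x$ of the nonzero elements modulo $U$, we thus have
  \[
    \int_{H/L}\#\{\pm x:t\in C_x+B\}\,dt=\sum_x\vol(C_x+B),\qquad
    \sum_x\vol(C_x)\ge\vol(H/L).
  \]
  By (\ref{eqn:bm}), some $t$ lies in $C_x+B$ for at least the stated number of
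  $x$. For each such $x$ write $t=t'+b$ with $t'\in C_x$ and $b\in B$. Then
  $q_{e^t}(x)\le e^{\max b_j}m(e^{t'})$ and $m(e^t)\ge e^{\min b_j}m(e^{t'})$.
  Since $\max b_j-\min b_j\le\eta$, we may take $y=e^t$.
\end{proof}

The difference of two nearly minimal vectors is short if they are slightly less
than orthogonal. We count such pairs by means of Welch's inequality
\cite{welch}, whose proof we include.

\begin{prop}\label{prop:set}
  Let $d$ be large and suppose that $\Delta_K^{1/d}\le d^9$. There are a
  normalized $y$ and a finite set $X\subset\O_K$ such that:
  \begin{enumerate}
  \item $\log|X|\ge d^{0.7}$;
  \item $y_j^{1/2}|\sigma_j(x-x')|\le d^6$ for all $x,x'\in X$ and all $j$;
  \item at least $d^{-\sqrt d}|X|^2$ pairs $(x,x')\in X^2$ satisfy
    $q_y(x-x')<2m(y)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  For normalized $y$, Minkowski's theorem gives a nonzero $x\in\O_K$ with
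  $y_j\sigma_j(x)^2\le\Delta_K^{1/d}$ for all $j$. So Lemma~\ref{lem:volume}
  applies with $M=d^{10}$. Let
  \[ r=\lfloor\sqrt d\rfloor,\qquad\theta=\left(\frac r{4ed}\right)^{1/2},
     \qquad\eta=\theta/2. \]
  Take $y$ from the lemma, and let $X$ be the set of nonzero $x$ with
  $q_y(x)\le e^\eta m(y)$. Then $\log|X|$ is at least a positive constant times
  $d^{3/4}/\log d$, which gives (1). For $x\in X$ we have
  $y_j\sigma_j(x)^2\le2d^{10}$, which gives (2).

  Let $c(x,x')$ be the cosine of the angle between $x$ and $x'$ for $q_y$. The
  matrix $(c(x,x')^r)_{x,x'\in X}$ is a Gram matrix of unit vectors in
  $\operatorname{Sym}^r\R^d$. It has trace $|X|$ and rank at most
  $\binom{d+r-1}r\le(2ed/r)^r$. Applying the Cauchy-Schwarz inequality to its
  eigenvalues, we find that the mean of $c(x,x')^{2r}$ on $X^2$ is at least
  $\beta=(r/(2ed))^r$. Since $\theta^{2r}\le\beta/2$, the proportion of pairs
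  with $|c(x,x')|>\theta$ is at least $\beta/2$. Since $X=-X$, the proportion
  with $c(x,x')>\theta$ is at least $\beta/4\ge d^{-\sqrt d}$. For these pairs
  \[ q_y(x-x')<2(e^\eta-\theta)m(y)\le2m(y).\qedhere \]
\end{proof}

\section{Norms of differences}\label{sec:norms}
Throughout this section $d$ is large, $y$ is normalized, and $X\subset\O_K$ is a
finite set satisfying condition (2) of Proposition~\ref{prop:set}. We put
$\Lambda=6d\log d$.

We will combine the product formula with the positivity of the logarithmic
kernel at each place. This idea underlies Gallagher's larger sieve
\cite{gallagher} and the energy estimates of \cite{frl}, and we understand that
it has also been used recently on the Erd\H os-Tur\'an problem about prime
factors of sums. What we need is a version that applies when only a very small
proportion of the differences is under control.

\subsection{A measure on partitions}
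\begin{defn}\label{def:measure}
  Let $\xi_j(x)=d^{-6}y_j^{1/2}\sigma_j(x)$. A {\em random grid of mesh $t$} is
  a partition of $\R$ into half-open intervals of length $t$ with uniformly
  distributed offset. Define a measure $d\omega$ on the partitions of $X$ as the
  sum of the following.
  \begin{enumerate}
  \item For each $j$, the pullback by $\xi_j$ of a random grid of mesh $t$,
    where $t$ has the measure $dt/t$ on $[e^{-\Lambda},1]$ together with a unit
    mass at $t=1$.
  \item For each $\p$ above $2$ and each integer $1\le k\le\Lambda/\log N\p$,
    the partition into classes modulo $\p^k$, with mass $\log N\p$.
  \end{enumerate}
  Let $D$ be the total mass, and let $G(x,x')$ be the mass of the set of
  partitions in which $x$ and $x'$ belong to the same part.
\end{defn}

We have $G(x,x)=D$ and $\Lambda\le D\le d(2\Lambda+1)\le d^3$.

\begin{lem}\label{lem:kernel}
  For distinct $x,x'\in X$ we have $G(x,x')=\Lambda-\log N'(x-x')$. In addition,
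  $e^{-\Lambda}\le|\xi_j(x-x')|\le1$ for all $j$.
\end{lem}

\begin{proof}
  Let $\rho_j=|\xi_j(x-x')|$, so that $0<\rho_j\le1$. Since $y$ is normalized,
  \[
    \sum_j\log(1/\rho_j)+\sum_{\p|2}\ord_\p(x-x')\log N\p=\Lambda-\log N'(x-x').
  \]
  Every term on the left is nonnegative, and hence at most $\Lambda$. So
  $\rho_j\ge e^{-\Lambda}$, and the partitions of type (2) contribute exactly
  the second sum to $G(x,x')$. Two points at distance $\rho_j$ lie in the same
  interval of a random grid of mesh $t$ with probability $\max(0,1-\rho_j/t)$.
  The contribution of the $j$th embedding is therefore
  \[
    \int_{\rho_j}^1\left(1-\frac{\rho_j}t\right)\frac{dt}t+(1-\rho_j)
    =\log(1/\rho_j).\qedhere
  \]
\end{proof}

\begin{notation}
  For real signed measures $\mu,\nu$ on $X$, let
  \[ \langle\mu,\nu\rangle=\int\sum_{I\in\omega}\mu(I)\nu(I)\,d\omega, \]
  where $I$ runs over the parts of $\omega$. This form is positive semidefinite,
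  and we write $\|\mu\|^2=\langle\mu,\mu\rangle$. For nonempty $A\subseteq X$,
  let $\mu_A$ be the uniform probability measure on $A$. The {\em energy} of $A$
  is $E(A)=\|\mu_A\|^2$.
\end{notation}

The energy is the mean of $G$ on $A^2$. By Lemma~\ref{lem:kernel}, if $|A|\ge D$
then
\begin{equation}\label{eqn:energy}
  E(A)\le\Lambda+1-\frac1{|A|^2}\sum_{x\ne x'\in A}\log N'(x-x').
\end{equation}

\subsection{Upper and lower bounds for the energy}
We first show that the energy of a large set is well below $\Lambda$.

\begin{prop}\label{prop:upper}
  Let $k\ge0$ be an integer. If $A\subseteq X$ and $|A|\ge4^kD$, then
  $E(A)\le\Lambda+1-k/100$.
\end{prop}

\begin{proof}
  We use induction on $k$, the case $k=0$ following from (\ref{eqn:energy}). Let
  $k\ge1$ and $n=\lceil|A|/4\rceil$, so that $2\le n\le|A|/2$. Choose
  $P\subset A$ of size $n$ for which the diameter $\ell$ of $\xi_1(P)$ is least.
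  We have $\ell\ge e^{-\Lambda}$ by Lemma~\ref{lem:kernel}. We also have
  $\ell\le1/2$, as one sees from the $n$ smallest and the $n$ largest elements
  of $\xi_1(A)$.

  A half-open interval of length $\ell$ contains at most $n-1<|A|/4$ points of
  $\xi_1(A)$. So for $\ell\le t\le2\ell$, every part $I$ cut out by a grid of
  mesh $t$ at the first embedding has $\mu_A(I)<1/2$. With probability
  $1-\ell/t$ one of these parts contains $P$, and then $\mu_P(I)=1$. Hence
  \[
    \|\mu_P-\mu_A\|^2\ge\frac14\int_\ell^{2\ell}
    \left(1-\frac\ell t\right)\frac{dt}t=\frac{\log2-1/2}4>\frac1{25}.
  \]
  Let $R=A\setminus P$ and $p=n/|A|\ge1/4$. Since $\mu_A=p\mu_P+(1-p)\mu_R$, we
  have
  \begin{align*}
    pE(P)+(1-p)E(R)-E(A)
      &=p\|\mu_P-\mu_A\|^2+(1-p)\|\mu_R-\mu_A\|^2\\
      &>1/100.
  \end{align*}
  Both $P$ and $R$ have at least $4^{k-1}D$ elements, so the inductive
  hypothesis completes the proof.
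\end{proof}

In the other direction, even a sparse set of pairs with $N'(x-x')=1$ produces a
large set whose energy is not far below $\Lambda$. We pass to a rectangle on
which such pairs are unusually dense, in the spirit of the wringing technique of
information theory \cite{ahlswede}.

\begin{prop}\label{prop:lower}
  Let $A\subseteq X$ and $0<\kappa\le(\log|A|)/8$. Suppose that at least
  $e^{-\kappa}|A|^2$ pairs $(x,x')\in A^2$ satisfy $G(x,x')\ge\Lambda$. Then
  there is $A'\subseteq A$ with
  \[
    |A'|\ge|A|^{1/2},\qquad
    E(A')\ge\Lambda-\frac{8\kappa\Lambda\log D}{\log|A|}.
  \]
\end{prop}

\begin{proof}
  Let $\Pi$ be the set of these pairs, and let
  $\delta=2\kappa/\log|A|\le1/4$. Choose nonempty $P,Q\subseteq A$ to maximize
  \[ \frac{|\Pi\cap(P\times Q)|}{(|P||Q|)^{1-\delta}}. \]
  This ratio is at most $(|P||Q|)^\delta$, and comparison with $P=Q=A$ shows
  that it is at least $e^{-\kappa}|A|^{2\delta}=|A|^{3\delta/2}$. Hence
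  $|P||Q|\ge|A|^{3/2}$, and so $|P|,|Q|\ge|A|^{1/2}$.

  Let $\nu$ be the uniform probability measure on $\Pi\cap(P\times Q)$. For
  $I\subseteq X$ put $a_I=\mu_P(I)\mu_Q(I)$. Comparing $(P,Q)$ with
  $(P\cap I,Q\cap I)$ gives $\nu(I\times I)\le a_I^{1-\delta}$. For a partition
  $\omega$ let $s_\omega=\sum_{I\in\omega}a_I$. We have
  $\sum_{I\in\omega}a_I^{1/2}\le1$ by the Cauchy-Schwarz inequality, so
  H\"older's inequality gives
  \[
    \sum_{I\in\omega}\nu(I\times I)\le\sum_{I\in\omega}a_I^{1-\delta}
    \le s_\omega^{1-2\delta}\Bigl(\sum_{I\in\omega}a_I^{1/2}\Bigr)^{2\delta}
    \le s_\omega^{1-2\delta}.
  \]
  The integral of the left side with respect to $d\omega$ is the mean of $G$
  under $\nu$, which is at least $\Lambda$. A second use of H\"older's
  inequality now gives
  \[
    \Lambda\le\int s_\omega^{1-2\delta}\,d\omega
    \le D^{2\delta}\langle\mu_P,\mu_Q\rangle^{1-2\delta}.
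  \]
  Since $\Lambda\ge1$ and $\delta\le1/4$, it follows that
  $\langle\mu_P,\mu_Q\rangle\ge\Lambda D^{-4\delta}\ge\Lambda(1-4\delta\log D)$.
  Finally $\langle\mu_P,\mu_Q\rangle\le\max(E(P),E(Q))$ because the form is
  positive semidefinite, so one of $P,Q$ will serve as $A'$.
\end{proof}

\section{Results in large degree}\label{sec:results}
One application of Proposition~\ref{prop:lower} to the set of
Proposition~\ref{prop:set} is not strong enough to contradict
Proposition~\ref{prop:upper}. Property (c) allows a second application with a
much better value of $\kappa$.

\begin{thm}\label{thm:abc}
  For large $d$, no totally real field of degree $d$ has all three of the
  properties {\rm(a)}, {\rm(b)}, {\rm(c)}.
\end{thm}

\begin{proof}
  Suppose that $K$ has them. By (a) we may take $y$ and $X$ as in
  Proposition~\ref{prop:set}. If $q_y(x-x')<2m(y)$, then either $x=x'$ or $x-x'$
  is short. In both cases $G(x,x')\ge\Lambda$, by (b) and
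  Lemma~\ref{lem:kernel}. So Proposition~\ref{prop:lower} applies to $X$ with
  $\kappa=\sqrt d\log d$. Since $\Lambda\log D\le18d\log^2d$, we obtain
  $A_1\subseteq X$ with
  \[ \log|A_1|\ge d^{0.7}/2,\qquad E(A_1)\ge\Lambda-144d^{0.8}\log^3d. \]

  Let $\rho$ be the proportion of pairs in $A_1^2$ with $G<\Lambda$. By (c) and
  (\ref{eqn:energy}) we have $E(A_1)\le\Lambda+1-\rho d(\log2)/4$, so
  $\rho\le1/2$ for large $d$. Thus Proposition~\ref{prop:lower} applies to $A_1$
  with $\kappa=1$, and we obtain $A_2\subseteq A_1$ with
  \[ \log|A_2|\ge d^{0.7}/4,\qquad E(A_2)\ge\Lambda-288d^{0.3}\log^2d. \]

  On the other hand, $(\log4)/6<1/4$ and $D\le d^3$, so
  Proposition~\ref{prop:upper} applies to $A_2$ with
  $k=\lfloor d^{0.7}/6\rfloor$. It gives
  $E(A_2)\le\Lambda+2-d^{0.7}/600$, which is a contradiction for large $d$.
\end{proof}

\begin{thm}\label{thm:main}
  Only finitely many totally real number fields with $h_K^+=h_K$ have property
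  {\rm(S)}. In particular, only finitely many of them satisfy the local-global
  principle.
\end{thm}

\begin{proof}
  Let $K$ have property (S) and $h_K^+=h_K$. It satisfies (b) by
  Remark~\ref{rem:simple} and Proposition~\ref{prop:descent}, and (c) by
  Proposition~\ref{prop:gap}. If $d\ge100\cdot5^8$, it satisfies (a) by
  Proposition~\ref{prop:disc}. So Theorem~\ref{thm:abc} bounds $d$.
  Proposition~\ref{prop:disc} then bounds $\Delta_K$, and by Hermite's theorem
  there are only finitely many possibilities for $K$. The last statement follows
  from Remark~\ref{rem:lg-implies-s}.
\end{proof}

\begin{cor}\label{cor:main}
  With finitely many exceptions, a totally real field with property {\rm(S)} has
  $h_K^+=2h_K$ and contains a nonsquare unit $\varepsilon$ such that
  $2\varepsilon$ is a square. Hence only finitely many fields with property
  {\rm(S)} have odd degree, or have a prime of odd ramification index above $2$,
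  or contain $\sqrt2$.
\end{cor}

\begin{proof}
  By Theorem~\ref{thm:main} we may assume that there is
  $\varepsilon\in U^+\setminus U^2$. Units are simple, so $2\varepsilon$ is a
  square by Lemma~\ref{lem:root} (compare \cite[Lemma 3.1]{ky}). The product of
  any two such units is therefore a square, which shows that $[U^+:U^2]=2$. The
  ideal $(2)$ is a square, so every $e_\p$ is even and so is $d$. Finally,
  $\sqrt2\notin K$ because $\varepsilon$ is not a square.
\end{proof}

\section{Future work}
The hypothesis $h_K^+=h_K$ enters only at the start of the proof of
Proposition~\ref{prop:descent}, where a simple element is multiplied by a unit to
make it totally positive. In the fields left by Corollary~\ref{cor:main}, this is
possible for just half of the signatures. For the other half one must multiply by
a nonunit, and the product need not be simple. By Theorem~\ref{thm:abc} and
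Proposition~\ref{prop:disc}, a proof of (b) and (c) for these fields would show
that there are only finitely many totally real fields with property (S).

\begin{thebibliography}{99}

\bibitem{ahlswede}
R.~Ahlswede.
\newblock An elementary proof of the strong converse theorem for the
  multiple-access channel.
\newblock {\em J. Combin. Inform. System Sci.}, 7:216--230, 1982.

\bibitem{frl}
C.~Favre and J.~Rivera-Letelier.
\newblock \'Equidistribution quantitative des points de petite hauteur sur la
  droite projective.
\newblock {\em Math. Ann.}, 335:311--361, 2006.

\bibitem{gallagher}
P.~X. Gallagher.
\newblock A larger sieve.
\newblock {\em Acta Arith.}, 18:77--81, 1971.

\bibitem{gardner}
R.~J. Gardner.
\newblock The Brunn-Minkowski inequality.
\newblock {\em Bull. Amer. Math. Soc.}, 39:355--405, 2002.

\bibitem{kkoy}
V.~Kala, S.~D. Kominers, M.~Oller, and P.~Yatsyna.
\newblock Kitaoka's Conjecture on universal quadratic forms is true.
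\newblock arXiv:2611.37744, 2026.

\bibitem{kkk}
V.~Kala, K.~Kramer, and J.~Kr\'asensk\'y.
\newblock Kitaoka's Conjecture and sums of squares.
\newblock arXiv:2510.19545, 2025.

\bibitem{ky-weak}
V.~Kala and P.~Yatsyna.
\newblock On Kitaoka's conjecture and lifting problem for universal quadratic
  forms.
\newblock {\em Bull. Lond. Math. Soc.}, 55:854--864, 2023.

\bibitem{ky}
V.~Kala and P.~Yatsyna.
\newblock Even better sums of squares over quintic and cyclotomic fields.
\newblock arXiv:2402.03850, 2024.

\bibitem{koecher}
M.~Koecher.
\newblock Beitr\"age zu einer Reduktionstheorie in Positivit\"atsbereichen. I.
\newblock {\em Math. Ann.}, 141:384--432, 1960.

\bibitem{scharlau-thesis}
R.~Scharlau.
\newblock {\em Zur Darstellbarkeit von totalreellen ganzen algebraischen Zahlen
  als Summen von Quadraten}.
\newblock Dissertation, Universit\"at Bielefeld, 1979.

\bibitem{scharlau}
R.~Scharlau.
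\newblock Darstellbarkeit von ganzen Zahlen durch Quadratsummen in einigen
  totalreellen Zahlk\"orpern.
\newblock {\em Math. Ann.}, 249:49--54, 1980.

\bibitem{shintani}
T.~Shintani.
\newblock On evaluation of zeta functions of totally real algebraic number fields
  at non-positive integers.
\newblock {\em J. Fac. Sci. Univ. Tokyo Sect. IA}, 23:393--417, 1976.

\bibitem{siegel}
C.~L. Siegel.
\newblock Sums of $m$th powers of algebraic integers.
\newblock {\em Ann. of Math. (2)}, 46:313--339, 1945.

\bibitem{welch}
L.~R. Welch.
\newblock Lower bounds on the maximum cross correlation of signals.
\newblock {\em IEEE Trans. Inform. Theory}, 20:397--399, 1974.

\end{thebibliography}

\end{document}
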